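\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Pic}{Pic}
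\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{How thin can a virtual resolution be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every locally free resolution on a smooth projective toric variety $X$ can be replaced by a virtual resolution of length at most $\dim X+1$, with each rank increasing by at most a constant that depends only on the dimension and Picard rank of $X$. We then show that every coherent sheaf comes from a module over the Cox ring whose total Betti number is within a constant factor of the largest total Betti number of a stalk. Every smooth subvariety of $\PP^n$ is cut out by a homogeneous ideal whose Betti numbers are bounded in terms of $n$ alone. The length $\dim X+1$ cannot be lowered in general.
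\end{abstract}

\maketitle

\section{Introduction}

On affine space, the size of a free resolution is a local matter. Forster showed that a module over a Noetherian ring of dimension $n$ that is locally generated by $b$ elements is generated by $b+n$ elements \cite{For}. Applying this to successive syzygies, and finishing with the theorems of Hilbert and Quillen--Suslin, gives the following.

\begin{theorem}[\cite{For,Qui,Sus}]\label{thm:affine}
Let $M$ be a finitely generated module over $\kk[x_1,\dots,x_n]$ whose localizations all have total Betti number at most $b$. Then $M$ has a finite free resolution whose total rank is bounded in terms of $n$ and $b$.
\end{theorem}

Projective geometry appears to behave differently. The ideal of $\binom{s+1}{2}$ general points of $\PP^2$ needs $s+1$ generators, although two suffice locally. Giving up saturation lets one choose few generators, but a bound on the number of generators does not bound the later Betti numbers \cite{Bru}.

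Berkesch, Erman, and Smith introduced virtual resolutions on toric varieties and observed that they can be both shorter and thinner than minimal free resolutions \cite{BES}. The first observation has become a theorem: Hanlon, Hicks, and Lazarev proved that length $\dim X$ can always be achieved \cite{HHL}; see also \cite{BE,FH}. The ranks in resolutions obtained from the diagonal are dimensions of cohomology groups (see \cite[\S2]{BES} and \cite{FS}), so they grow with the sheaf. Thinness has been studied in special families, mostly of points \cite{BES,GLLM,HNVT,BP}. In general, Loper showed that saturated Fitting ideals give a local lower bound for the rank of the first module of a virtual resolution, and that this bound need not be attained \cite[\S4]{Lop}. We show that local data determine all of the ranks up to a bounded error. This is the virtual analogue of Theorem~\ref{thm:affine}, and to our knowledge it is new even for $\PP^2$.

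\subsection*{Notation}
The field $\kk$ is algebraically closed, of any characteristic. Unless stated otherwise, $X$ is a smooth projective toric variety of dimension $n\ge1$ and Picard rank $\rho$, with Cox ring $S$ and irrelevant ideal $B$. All $S$-modules are finitely generated and $\Pic(X)$-graded. The rank of a complex is the sum of the ranks of its terms, and $\beta(M)$ is the rank of the minimal free resolution of $M$. For a coherent sheaf $\cF$, set
\[
\beta(\cF):=\max_{x\in X}\sum_i\dim\Tor_i^{\cO_{X,x}}(\cF_x,\kk(x)).
\]
For example, $\beta(\cF)=r$ for a vector bundle of rank $r$, and $\beta(\cO_Z)=2^c$ for a local complete intersection $Z$ of codimension $c$.

\begin{definition}[\cite{BES}]
A graded free complex $F_\bullet=[F_0\leftarrow F_1\leftarrow\cdots]$ is a \textbf{virtual resolution} of $\cF$ if its sheafification is a resolution of $\cF$.
\end{definition}

Our main result says that requiring the terms of a resolution to be sums of line bundles costs only a bounded amount of rank.

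\begin{theorem}\label{thm:main}
There is a constant $C=C(n,\rho)$ with the following property. If $\cE_\bullet$ is any locally free resolution of a coherent sheaf $\cF$ on $X$, then $\cF$ has a virtual resolution $F_\bullet$ of length at most $n+1$ with
\[
\rank F_i\le\rank\cE_i+C\quad\text{for all }i.
\]
If $\cE_0$ is a sum of line bundles, we may also require $\widetilde{F_0}=\cE_0$, provided that we allow length $n+2$.
\end{theorem}

Taking stalks shows that every virtual resolution of $\cF$ has rank at least $\beta(\cF)$. Up to a constant factor, this bound is attained by a minimal free resolution.

\begin{theorem}\label{thm:module}
There is a constant $C'=C'(n,\rho)$ such that every coherent sheaf $\cF$ on $X$ is the sheaf of an $S$-module $M$ with $\pd M\le n+1$ and
\[
\beta(\cF)\le\beta(M)\le C'\beta(\cF).
\]
\end{theorem}

For subschemes of projective space, a bound can be achieved by an ideal.

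\begin{theorem}\label{thm:ideal}
Every closed subscheme $Z\subset\PP^n$ is cut out scheme-theoretically by a homogeneous ideal $I$ with $\beta(S/I)$ bounded in terms of $n$ and $\beta(\cO_Z)$. If $Z$ is smooth, or a local complete intersection, the bound depends only on $n$.
\end{theorem}

The length in Theorem~\ref{thm:main} is one more than in \cite{HHL}. This cannot be avoided.

\begin{theorem}\label{thm:sharp}
Let $\kk=\CC$ and $n\ge2$. Let $Z\subset\mathbb A^2\subset\PP^2\subset\PP^n$ consist of $d$ points whose $2d$ coordinates are algebraically independent over $\mathbb Q$. Every virtual resolution of $\cO_Z$ of length at most $n$ has rank at least $\frac12d^{1/3}$.
\end{theorem}

\begin{example}
Let $Z\subset\PP^2_\CC$ consist of $\binom{s+1}2$ such points. The coordinate ring of $Z$ has Betti numbers $(1,s+1,s)$. By Theorem~\ref{thm:sharp}, the rank of every virtual resolution of length two tends to infinity with $s$. By Theorem~\ref{thm:ideal}, some ideal defining $Z$ has a quotient with Betti numbers $(1,b_1,b_2,b_3)$ bounded independently of $s$.
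\end{example}

\begin{remark}
We do not optimize the constants, but $C(n,1)$ must grow exponentially with $n$ (Proposition~\ref{prop:exp}). Theorem~\ref{thm:main} extends to all smooth projective varieties with finitely generated Picard group, subject to a necessary condition in $K_0$ (Theorem~\ref{thm:general}).
\end{remark}

\subsection*{Outline}
Section~\ref{sec:fold} collects facts about general position and explains how to shorten a complex using Koszul complexes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Its key step is that an equality in $K_0(X)$ can be realized by a bounded number of exact triangles of bounded size. Sections~\ref{sec:module} and~\ref{sec:ideal} prove Theorems~\ref{thm:module} and~\ref{thm:ideal}, and Section~\ref{sec:lower} gives the lower bounds.

\section{Folding Split Complexes}\label{sec:fold}

In this section and the next, $X$ is any smooth projective variety of dimension $n\ge1$, with a very ample line bundle $\cO(1)$. A bundle is \textbf{split} if it is a direct sum of line bundles, and a \textbf{split complex} is a bounded complex of split bundles. In the toric case, split complexes are the same as bounded graded free $S$-complexes. We write $D(X)$ for the bounded derived category. Complexes are indexed homologically, with $G[1]_i=G_{i-1}$.

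We begin with some standard general position statements.

\begin{lemma}\label{lem:general}\leavevmode
\begin{enumerate}
\item[(a)] Let $\cA,\cB$ be bundles on a variety of dimension $d$ whose ranks differ by at least $d$. Suppose that a finite-dimensional affine space of maps $\cA\to\cB$ surjects onto every fiber of $\mathcal Hom(\cA,\cB)$. Then its general member has maximal rank everywhere.
\item[(b)] If the fibers of a coherent sheaf $\cF$ on $X$ have dimension at most $b$, then there is a surjection $\cO(-N)^{b+n}\to\cF$ for all $N\gg0$.
\item[(c)] Every coherent sheaf $\cF$ has a locally free resolution of rank at most $(n+1)^2(\beta(\cF)+n)$. For $\cF=\cO_Z$, it may be chosen to begin with $\cO_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $a\times b$ matrices not of maximal rank have codimension $|a-b|+1$. Hence the maps that fail at a given point have codimension greater than the dimension of the variety, which gives (a) and (b). For (c), apply (b) to successive syzygies, stopping at the $n$th, which is locally free. The kernel of the map out of $\cE_i$ has fibers of dimension at most $\rank\cE_i+\beta(\cF)$, so $\rank\cE_i\le(i+1)(\beta(\cF)+n)$.
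\end{proof}

\begin{lemma}\label{lem:peel}
Let $\cE_\bullet$ be a locally free resolution of $\cF$. There is an exact sequence
\[
0\longleftarrow\cF\longleftarrow P_0\longleftarrow\cdots\longleftarrow P_n\longleftarrow\cB\longleftarrow0
\]
in which $\cB$ is a bundle of rank $n$ and $P_i$ is split of rank at most $\rank\cE_i+2n$. If $\cE_0$ is split, we may take $P_0=\cE_0$.
\end{lemma}

\begin{proof}
After replacing $\cE_n$ by its image, we may assume that $\cE_\bullet$ has length at most $n$. For $i=0,\dots,n$ in turn, let $\cE_i'$ be the current $i$th term. Use Lemma~\ref{lem:general}(b) to choose a surjection $P_i\to\cE_i'$ with kernel of rank $n$. Replace $\cE_i'$ by $P_i$, and replace $\cE_{i+1}$ by $P_i\times_{\cE_i'}\cE_{i+1}$, a bundle of rank $\rank\cE_{i+1}+n$. The result is again a resolution of $\cF$. If $\cE_0$ is split, the step $i=0$ may be skipped.
\end{proof}

Fix sections $f_0,\dots,f_n$ of $\cO(1)$ with no common zero. For $N\ge1$, let $K$ be the Koszul complex on $f_0^N,\dots,f_n^N$, so that $K_j=\cO(-jN)^{\binom{n+1}j}$. It is exact. Thus $K$ is the cone of a quasi-isomorphism $K^+\to\cO$, where $K^+=[K_1\leftarrow\cdots\leftarrow K_{n+1}]$ lies in degrees $0,\dots,n$.

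\begin{lemma}\label{lem:lift}
Let $P,Q$ be split complexes. Choose $N$ so that no $P_i^\vee\otimes Q_l(jN)$ with $j\ge1$ has higher cohomology; every $N\gg0$ will do. Then every morphism $P\to Q$ in $D(X)$ is represented by a chain map $P\otimes K^+\to Q$. A chain map $P\to Q$ that vanishes in $D(X)$ extends to a chain map $P\otimes K\to Q$.
\end{lemma}

\begin{proof}
The terms of $\mathcal Hom(P\otimes K^+,Q)$ have no higher cohomology. So morphisms $P\otimes K^+\to Q$ in $D(X)$ are homotopy classes of chain maps. Both claims follow, the second because $P\otimes K=\cone(P\otimes K^+\to P)$.
\end{proof}

Cancelling an end of a complex against Koszul complexes is a known device in the $K$-theory of local rings; compare \cite{FHa,RS}. We call the following version \textbf{folding}.

\begin{lemma}\label{lem:fold}
Let $G$ be a split complex.
\begin{enumerate}
\item[(a)] Suppose that $G_i=0$ for $i>m$ and that the projection $G\to G_m[m]$ vanishes in $D(X)$. Then $G$ is isomorphic in $D(X)$ to a split complex $G'$ whose terms are obtained by deleting $G_m$ and adding $G_m\otimes K_j^\vee$ in degree $m-1-j$, for $1\le j\le n+1$.
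\item[(b)] Suppose that $G_i=0$ for $i<m$ and that the inclusion $G_m[m]\to G$ vanishes in $D(X)$. Then the same holds with $G_m\otimes K_j$ added in degree $m+1+j$.
\end{enumerate}
In either case $\rank G'\le2^{n+1}\rank G$.
\end{lemma}

\begin{proof}
In (a), Lemma~\ref{lem:lift} extends the projection to $G\otimes K\to G_m[m]$. By adjunction we obtain a chain map
\[
\theta\colon G\longrightarrow T:=G_m\otimes K^\vee[m]
\]
that is an isomorphism in degree $m$. Since $T$ is exact, $\cone(\theta)[-1]\to G$ is a quasi-isomorphism. Cancelling the isomorphism $G_m\to T_m$ in the differential of $\cone(\theta)[-1]$ gives the homotopy equivalent complex $G'$. Part (b) is dual.
\end{proof}

\begin{proposition}\label{prop:resolve}
Suppose that a coherent sheaf $\cF$ is isomorphic in $D(X)$ to a split complex $G$ in degrees $-m,\dots,m$. Then $\cF$ has a split resolution of length at most $n+1$ and rank at most $c\rank G$, where $c$ depends only on $n$ and $m$.
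\end{proposition}

\begin{proof}
Replace $G$ by $G\otimes K^+$ with $N\gg0$. Then $G_i^\vee\otimes\cF(j)$ has no higher cohomology for any $i$ and any $j\ge0$, and this property is preserved by Lemma~\ref{lem:fold}(b). If the lowest term has degree $i<0$, its inclusion lies in $H^{-i}(G_i^\vee\otimes\cF)=0$. So we can fold away the terms of negative degree one at a time.

If the highest term now has degree $i\ge n+2$, the projection to it lies in $\Ext^i(\cF,G_i)=0$. Folding it away adds terms only in degrees at least $i-n-2\ge0$. The total number of folds is bounded in terms of $n$ and $m$.
\end{proof}

\section{When Sheaves Have Thin Resolutions}\label{sec:main}

Lemma~\ref{lem:peel} reduces Theorem~\ref{thm:main} to bundles of rank $n$. We will see that the class of such a bundle in $K_0(X)$ is a short signed sum of line bundles. The difficulty is that an equality in $K_0(X)$ may be witnessed by exact sequences of arbitrarily large rank. We assemble these sequences into one bundle on $X\times\PP^1$, reduce its rank there, and then push a suitable complex down to $X$.

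Let $r\ge1$ be a parameter. We call an object of $D(X)$ \textbf{thin} if it is isomorphic to a split complex of rank $O(r)$ lying in degrees of absolute value $O(1)$. In each statement below, the constants in the conclusion depend only on $n$ and on the constants in the hypotheses. Each statement is used a fixed number of times.

The first lemma is a quantitative form of the trick of adding a shift, due to Thomason and Trobaugh \cite[\S5]{TT}; see also \cite{Tho}.

\begin{lemma}\label{lem:thin}\leavevmode
\begin{enumerate}
\item[(a)] If two objects of an exact triangle are thin, so is the third. In particular, if $U\oplus V$ and $V$ are thin, then $U$ is thin.
\item[(b)] If $\cA$ is a bundle of rank $O(r)$, then $\cA\oplus\cA[1]$ is thin.
\item[(c)] If $U\oplus U[1]$ and $V\oplus V[1]$ are thin, and $Y,Y'$ are the cones of two morphisms $U\to V$, then $Y\oplus Y'[1]$ is thin.
\end{enumerate}
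\end{lemma}

\begin{proof}
For (a), represent the morphism between the two thin objects by a chain map using Lemma~\ref{lem:lift}, and take its cone.

For (b), Lemma~\ref{lem:peel} gives a triangle $\cB[n]\to P\to\cA\to\cB[n+1]$ with $P$ thin. The last map lies in $H^{n+1}(\cA^\vee\otimes\cB)=0$, so $P\cong\cA\oplus\cB[n]$. The endomorphism $0\oplus\mathrm{id}$ of $P$ has cone $\cA\oplus\cA[1]$, and (a) applies.

For (c), note that $Y\oplus Y'[1]$ is the cone of a morphism $U\oplus U[1]\to V\oplus V[1]$.
\end{proof}

For a bundle $\cV$ on $X\times\PP^1$ and $t\in\PP^1$, write $\cV|_t$ for its restriction to $X\times\{t\}$.

\begin{lemma}\label{lem:connect}
Let $\cE,\cE'$ be bundles of rank $r$ with $[\cE]=[\cE']$ in $K_0(X)$. There are a bundle $\cB$ of rank $n$ on $X$ and a bundle $\cV$ on $X\times\PP^1$ with
\[
\cV|_0\cong\cE\oplus\cB\qquad\text{and}\qquad\cV|_\infty\cong\cE'\oplus\cB.
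\]
\end{lemma}

\begin{proof}
We first unwind the definition of $K_0$, as in Heller's criterion \cite{Hel}. Collecting the relations that occur with each sign gives exact sequences of bundles $0\to\cA_i\to\cB_i\to\cC_i\to0$, for $i=1,2$, and a bundle $\cD$ such that
\[
\cE\oplus\underbrace{\cA_1\oplus\cC_1\oplus\cB_2\oplus\cD}_{\mathcal N_\infty}\;\cong\;\cE'\oplus\underbrace{\cB_1\oplus\cA_2\oplus\cC_2\oplus\cD}_{\mathcal N_0}.
\]
Call this bundle $\cW$. After enlarging $\cD$, we may assume $w:=\rank\cW\ge n$. Both $\mathcal N_0$ and $\mathcal N_\infty$ are extensions of $\cC=\cC_1\oplus\cC_2$ by $\cA=\cA_1\oplus\cA_2\oplus\cD$. The pencil spanned by their classes is an element of $\Ext^1(\cC,\cA)\otimes H^0(\cO_{\PP^1}(1))$. It defines an extension $\mathcal N$ of $\cC\boxtimes\cO(-1)$ by $\cA\boxtimes\cO$ that restricts to $\mathcal N_0$ and $\mathcal N_\infty$. Let $\cV'$ be the sum of $\mathcal N$ and the pullback of $\cE\oplus\cE'$. Then $\cV'|_0\cong\cE\oplus\cW$ and $\cV'|_\infty\cong\cE'\oplus\cW$.

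Put $Y=X\times\{0,\infty\}$ and take $N\gg0$. By Lemma~\ref{lem:general}(a), there is a subbundle $\cO(-N)^{w-n}\subset\cW$. Let $\cB$ be the quotient. Using this subbundle over both $0$ and $\infty$ defines a map $\cO(-N,-N)^{w-n}\to\cV'$ along $Y$. The sheaf $\mathcal I_Y\otimes\cV'(N,N)$ has no $H^1$, so the map extends to $X\times\PP^1$. That sheaf is also globally generated, so Lemma~\ref{lem:general}(a) applies off $Y$ to the affine space of extensions: the ranks differ by $r+n\ge n+1$. A general extension is therefore injective on every fiber. Let $\cV$ be its cokernel.
\end{proof}

To compare the two restrictions of $\cV$, we need a dimension count for jets of matrices.

\begin{lemma}\label{lem:jets}
Let $A=\kk[t]/(t^m)$ and $0\le e\le m$. Among the $s\times(s-1)$ matrices over $A$, those whose maximal minors all lie in $(t^e)$ form a set of codimension at least $2e$.
\end{lemma}

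\begin{proof}
We use induction on $s$. For $s=1$ the only minor is $1$, and the set is empty unless $e=0$. Let $s\ge2$. The matrices whose first column is divisible by $t^e$ have codimension $se\ge2e$. Now let $a<e$. The first columns of order exactly $a$ have codimension $sa$. Fix such a column, and change basis so that it is $t^a$ times the first basis vector. The condition then says that the maximal minors of the complementary $(s-1)\times(s-2)$ block lie in $(t^{e-a})$. By induction, this stratum has codimension at least $sa+2(e-a)\ge2e$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
If $\cV$ is a bundle of rank $s=O(r)$ on $X\times\PP^1$, with $s\ge2$, then $\cV|_0\oplus\cV|_\infty[1]$ is thin.
\end{lemma}

\begin{proof}
Twisting does not affect the claim, so we may assume that $\cV(0,-n)$ is globally generated. Then $H^0(\cV)\to H^0(\cV|_{\{x\}\times D})$ is surjective for every $x\in X$ and every effective divisor $D\subset\PP^1$ of degree $n+1$. Choose a general map $\varphi\colon\cO^{s-1}\to\cV$, and form the complex
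\[
G:=\bigl[\det\cV\xleftarrow{\ \psi\ }\cV\xleftarrow{\ \varphi\ }\cO^{s-1}\bigr]
\]
in degrees $0,1,2$, where $\psi$ is given by the maximal minors of $\varphi$.

The pairs $(x,D)$ form a family of dimension $2n+1$. For each pair, Lemma~\ref{lem:jets}, applied at each point of $D$, shows that the vanishing of $\psi$ on $\{x\}\times D$ is a condition of codimension at least $2n+2$ on $\varphi$. Hence for \emph{every} $x\in X$, the zero scheme of $\psi$ on $\{x\}\times\PP^1$ has length $\ell_x\le n$. The Smith normal form of $\varphi$ shows that the restriction of $G$ to this line has $H_2=0$, while $H_0$ and $H_1$ are torsion sheaves of length $\ell_x$.

Let $p\colon X\times\PP^1\to X$ be the projection, and put $U=Rp_*G(0,-1)$ and $V=Rp_*G$. By base change, $U\otimes^L\kk(x)$ has homology only in degrees $0$ and $1$, of dimension $\ell_x$ in each. By Lemma~\ref{lem:general}(b) and Serre vanishing, there is a morphism $\cO(-N)^{2n}\to U$ that is surjective on $H_0$. The derived fibers of its cone are concentrated in degree $1$ and have dimension $2n$, so the cone is a shifted vector bundle. Thus $U$ is the cone of a map between bundles of rank $2n$. By Lemma~\ref{lem:thin}(b) and (c), $U\oplus U[1]$ is thin. The same holds for $V$.

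For $t=0,\infty$, the sequence $0\to G(0,-1)\to G\to G|_t\to0$ exhibits $G|_t$ as the cone of a morphism $U\to V$. So $G|_0\oplus G|_\infty[1]$ is thin by Lemma~\ref{lem:thin}(c). The terms of $G$ give this object a three-step filtration. The outer two pieces are split complexes of rank $O(r)$, and the middle piece is a shift of $\cV|_0\oplus\cV|_\infty[1]$. Two applications of Lemma~\ref{lem:thin}(a) finish the proof.
\end{proof}

\begin{proposition}\label{prop:K}
If $\cE,\cE'$ are bundles of rank $r$ with $[\cE]=[\cE']$ in $K_0(X)$, then $\cE\oplus\cE'[1]$ is thin.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:connect} and~\ref{lem:homotopy}, the object $\cE\oplus\cE'[1]\oplus\cB\oplus\cB[1]$ is thin for some bundle $\cB$ of rank $n$. Cancel $\cB\oplus\cB[1]$ using Lemma~\ref{lem:thin}(a) and (b).
\end{proof}

Let $K_0^{\mathrm{lb}}(X)\subset K_0(X)$ be the subring spanned by the classes of line bundles.

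\begin{lemma}\label{lem:waring}
Suppose that $\Pic(X)$ is generated by $L_1,\dots,L_\rho$. Every element of rank zero in $K_0^{\mathrm{lb}}(X)$ is a sum of at most $2^n\binom{\rho+n-1}{n-1}$ terms $\pm[L]$, with $L$ a line bundle.
\end{lemma}

\begin{proof}
Let $\mathfrak a\subset K_0^{\mathrm{lb}}(X)$ be the ideal of elements of rank zero. It is spanned by the classes $1-[L]$. Multiplication by such a class lowers the filtration by dimension of support, so $\mathfrak a^{n+1}=0$. The map $L\mapsto1-[L]$ is a surjective group homomorphism $\Pic(X)\to\mathfrak a/\mathfrak a^2$. Hence every element of $\mathfrak a^j$ is congruent modulo $\mathfrak a^{j+1}$ to a sum
\[
\sum_\mu\mu\cdot(1-[L_\mu]),
\]
where $\mu$ runs over the monomials of degree $j-1$ in the $1-[L_i]$. The integer coefficients have been absorbed into the line bundles $L_\mu$. Each summand expands into $2^j$ terms. Apply this for $j=1,\dots,n$ in turn.
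\end{proof}

\begin{theorem}\label{thm:general}
Let $X$ be a smooth projective variety of dimension $n$ whose Picard group is generated by $\rho$ elements. If $[\cF]\in K_0^{\mathrm{lb}}(X)$, then the conclusions of Theorem~\ref{thm:main} hold for $\cF$, with split resolutions in place of virtual resolutions.
\end{theorem}

\begin{proof}
Take $P_\bullet$ and $\cB$ as in Lemma~\ref{lem:peel}. Then $[\cB]\in K_0^{\mathrm{lb}}(X)$. Lemma~\ref{lem:waring}, applied to $[\cB]-n[\cO]$, gives split bundles $Q,Q'$ with $[\cB\oplus Q]=[Q']$ and with $r:=\rank Q'$ bounded in terms of $n$ and $\rho$. By Proposition~\ref{prop:K}, $\cB\oplus Q\oplus Q'[1]$ is thin, and hence $\cB$ is thin. By Proposition~\ref{prop:resolve}, $\cB$ has a split resolution of length at most $n+1$ whose rank is bounded in terms of $n$ and $\rho$.

Splicing it with $P_\bullet$ gives a split resolution of $\cF$ of length at most $2n+2$. Fold away the terms of degree $2n+2,\dots,n+2$ by Lemma~\ref{lem:fold}(a), which applies because $\Ext^{>n}$ vanishes. Each term being folded has rank bounded in terms of $n$ and $\rho$, so only a bounded rank is added in each degree. Only the last fold changes the term of degree $0$. Omitting it gives the second conclusion.
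\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When $X$ is toric, $\Pic(X)\cong\ZZ^\rho$, and every coherent sheaf comes from an $S$-module. Hilbert's Syzygy Theorem over $S$ then gives $K_0(X)=K_0^{\mathrm{lb}}(X)$, so Theorem~\ref{thm:general} applies.
\end{proof}

\section{Removing Irrelevant Homology}\label{sec:module}

We return to toric varieties. On $\PP^n$, a virtual resolution of length at most $n+1$ is a free resolution \cite[Proposition~1.6]{Lop}. On other toric varieties it may have higher homology supported on $V(B)$. In this section we remove that homology while keeping control of the rank.

For a bounded graded free complex $G$ and $\fq\in\Spec S$, let
\[
\pd_\fq G:=\sup\{i\mid H_i(G\otimes\kk(\fq))\ne0\}.
\]
The locus where $\pd_\fq G\ge m$ is the support of $\bigoplus_{i\ge m}H^i(G^\vee)$, so it is defined by a homogeneous ideal. Call $G$ \textbf{good at} $\fq$ if $\pd_\fq G\le\codim\fq$. A virtual resolution is good outside $V(B)$. If it is good everywhere, then it is a free resolution. To see this, localize at a minimal prime of the support of the higher homology, pass to a minimal complex, and apply the Acyclicity Lemma \cite[Lemme~1.8]{PS}.

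\begin{proposition}\label{prop:exact}
If $\cF$ has a virtual resolution $G$ of length at most $n+1$, then it has one of length at most $n+1$ that is a free resolution and has rank at most $c(n,\rho)\rank G$.
\end{proposition}

\begin{proof}
For a set $\Delta$ of variables, let $O_\Delta$ be the set of primes containing the variables in $\Delta$ and no others. These sets partition $\Spec S$, and $V(B)$ is a union of them. We treat the $O_\Delta\subset V(B)$ in order of increasing $|\Delta|$. For each $\Delta$ we treat $h=|\Delta|,\dots,n$, and for each $h$ we treat $m=n+1,n,\dots,h+1$. At stage $(\Delta,h,m)$ we assume:
\begin{enumerate}
\item[(i)] $G$ is good on the strata already treated, and at the primes of $O_\Delta$ of codimension less than $h$;
\item[(ii)] $\pd_\fq G\le m$ at the primes of $O_\Delta$ of codimension $h$.
\end{enumerate}
We will preserve (i) and lower $m$ by one in (ii), while multiplying the rank by at most $1+2^n$. This suffices, since there are at most $2^{n+\rho}(n+1)^2$ stages, and $G$ is automatically good in codimension greater than $n$.

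Let $\fq\in O_\Delta$ have codimension $h$ and $\pd_\fq G=m$. By (i), $G$ is good at every smaller prime. So $\fq$ is minimal in the locus where $\pd G\ge m$. There are therefore finitely many such primes $\fq_1,\dots,\fq_s$, and they are homogeneous. We may assume $s\ge1$.

\emph{Step 1: a common system of parameters.}
Let $u$ be the product of the variables outside $\Delta$. The ring $A=S[u^{-1}]/(\Delta)$ is a Laurent polynomial ring over its degree zero part $A_0$, which is regular, and every homogeneous ideal of $A$ is extended from $A_0$. Prime avoidance in $A_0$ thus gives homogeneous elements $g_1,\dots,g_h\in\bigcap_j\fq_j$ that include the variables in $\Delta$ and form a regular sequence in $S[u^{-1}]$.

\emph{Step 2: lifting classes to Koszul complexes.}
Let $H=H^m(G^\vee)$, and let $H'\subset H$ be the image of the local hypercohomology $H^m_{(g)}(G^\vee)$. Local cohomology is a direct limit of Koszul cohomology. So, for $N\gg0$, a homogeneous element of $H'$ is the image of the generator $1$ under a homogeneous chain map from the Koszul complex on $g_1^N,\dots,g_h^N$ to $G^\vee[m]$.

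Fix $\fq=\fq_j$, and let $U$ be the punctured spectrum of $S_\fq$. The module $(H/H')_\fq$ embeds in $H^m(U,G^\vee)$. Since $G$ is good on $U$, the support of $H^i(G^\vee)$ in $U$ has dimension at most $h-1-i$. Grothendieck vanishing gives $H^m(U,G^\vee)=0$. Hence $H'_\fq=H_\fq$.

\emph{Step 3: choosing few classes.}
Let $d_1,\dots,d_k$ be the degrees of a basis of $G_m^\vee$. Let $\kappa$ be the graded field obtained from $S/\fq$ by inverting its nonzero homogeneous elements. Since $m=\pd_\fq G$, we have $H\otimes\kappa=H^m(G^\vee\otimes\kappa)$. This is a graded subquotient of $G_m^\vee\otimes\kappa$, so it has a basis whose degrees form a sublist of $d_1,\dots,d_k$. A homogeneous element of $S$ outside $\fq$ has the same degree as some unit of $S[u^{-1}]$. We can therefore clear denominators and obtain a tuple in $\prod_lH'[u^{-1}]_{d_l}$ that generates $H_\fq$.

A general $\kk$-linear combination of the $s$ tuples so obtained generates $H_{\fq_j}$ for every $j$. After multiplying by a power of $u$, we have $k$ homogeneous elements of $H'$ with this property.

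\emph{Step 4: the modification.}
Dualizing the corresponding chain maps gives $\theta\colon G\to T$, where $T$ is a sum of $k$ twisted Koszul complexes on $g_1^N,\dots,g_h^N$ in degrees $m-h,\dots,m$. By construction, $H_m(\theta\otimes\kk(\fq_j))$ is injective for every $j$. Put $G'=\cone(\theta)[-1]$. It lies in degrees $0,\dots,n+1$, and its rank is at most $(1+2^n)\rank G$.

The complex $T$ is exact outside $V(g)\subset V(\Delta)\subset V(B)$, and $V(g)$ contains none of the primes in (i). So $G'$ is a virtual resolution of $\cF$ satisfying (i). The long exact sequence of the cone gives $\pd_\fq G'\le m-1$ at every prime in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
We may assume $\cF\ne0$, so that $\beta(\cF)\ge1$. Apply Lemma~\ref{lem:general}(c), Theorem~\ref{thm:main}, and Proposition~\ref{prop:exact}, and let $M$ be the module resolved.
\end{proof}

\section{Ideals with Bounded Betti Numbers}\label{sec:ideal}

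Now let $X=\PP^n$ and $S=\kk[x_0,\dots,x_n]$, and take $f_i=x_i$ in the definition of $K$. Theorem~\ref{thm:main} gives a virtual resolution of $\cO_Z$ that begins with $S$ and has length $n+2$. One more fold makes it a free resolution, but creates new generators. To obtain a cyclic module, we move these generators to high degree and absorb them into a monomial ideal.

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
In this proof, implied constants depend only on $n$ and $\beta(\cO_Z)$. We may assume $Z\ne\PP^n$, and choose coordinates so that $p=(1:0:\cdots:0)\notin Z$. By Lemma~\ref{lem:general}(c) and Theorem~\ref{thm:main}, $\cO_Z$ has a virtual resolution $F$ of length at most $n+2$ and rank $O(1)$, with $F_0=S$. Write $H_0(F)=S/I_0$. Choose a form $g\in I_0$ of degree $e\ge1$ with $g(p)\ne0$. Then $g,x_1,\dots,x_n$ is a regular sequence. Choose $a\ge e$ such that all generators of $F$ have degree in $[-a,a]$.

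\emph{Step 1: a module generated in high degree.}
For an integer $t$ to be chosen later, let
\[
\ff=(x_1^a,\dots,x_n^a)^t.
\]
The Eagon--Northcott resolution $R$ of $\ff$ has length $n-1$ and rank $O(t^{n-1})$, and $R_i$ is generated in degree $(t+i)a$. Since $\ff$ vanishes only at $p$, the complex $G=R\otimes F$ is a virtual resolution of $\cO_Z$, of length at most $2n+1$. There is a chain map $\iota\colon R=R\otimes F_0\to G$. All generators of $R$ and $G$ have degree within $na$ of $ta$.

We fold away the terms of $G$ of degree $m=2n+1,\dots,n+2$ in such a way that $\iota$ lifts. The map $\widetilde\ff\to\cO_Z$ is surjective, so $\cone(\iota)\cong\mathcal K[1]$ in $D(\PP^n)$ for a sheaf $\mathcal K$. The top term of $\cone(\iota)$ is $G_m$, and $\Ext^{m-1}(\mathcal K,\widetilde{G_m})=0$. Thus the map $\theta$ in the proof of Lemma~\ref{lem:fold}(a) can be constructed on $\cone(\iota)$. Use its restriction to $G$ to perform the fold. Then $\theta\iota$ is null-homotopic, so $\iota$ lifts to $G'$, and we may repeat.

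If all generators have degree within $w$ of $ta$, then $N=2w$ satisfies the hypothesis of Lemma~\ref{lem:lift}. After the fold, all generators have degree within $(2n+3)w$ of $ta$. Put
\[
c=n(2n+3)^n\qquad\text{and}\qquad W=ca.
\]
Note that $W$ does not depend on $t$.

The final complex has length at most $n+1$, so it is a free resolution of a module $M$, with $\widetilde M\cong\cO_Z$ and $\beta(M)=O(t^{n-1})$. Over $S$, the complex $T$ used to fold degree $m$ has homology only in degree $m-n-1$, and that homology is a sum of twists of $S/(x_0^N,\dots,x_n^N)$. Hence only the last fold changes $H_0$. We obtain a surjection $M\to\ff/I_0\ff$ whose kernel is generated by homogeneous elements $\tau_1,\dots,\tau_k$ with
\[
k=O(t^{n-1}),\qquad|\deg\tau_i-ta|\le W,\qquad S_{\ge W}\,\tau_i=0.
\]
The lift of $\iota$ gives a map $\psi\colon\ff\to M$ lifting $\ff\to\ff/I_0\ff$. So $M$ is generated by $\psi(\ff)$ and the $\tau_i$. Also $gM\subset\sum_iS\tau_i$, and $e\le W$, so $g^qM=0$ whenever $qe\ge2W$.

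\emph{Step 2: widely spaced monomials.}
The number of $\gamma\in\ZZ_{\ge0}^n$ with $|\gamma|\le t/(20c)$ grows like $t^n$, whereas $k=O(t^{n-1})$. We may therefore fix $t\ge6c$, depending only on $n$ and $\beta(\cO_Z)$, for which there are $k$ distinct such vectors $\gamma_1,\dots,\gamma_k$. Put
\[
\alpha_i=5W\gamma_i+(\epsilon_i,0,\dots,0),
\]
where $0\le\epsilon_i<e$ is chosen so that $\deg\tau_i-|\alpha_i|=q_ie$ for an integer $q_i$. Since $|\alpha_i|\le ta/4+W$ and $ta\ge6W$, we have
\[
q_ie\ge2W\qquad\text{and}\qquad ta-|\alpha_i|\ge W.
\]
Let $\mu_i=g^{q_i}x^{\alpha_i}$, where $x=(x_1,\dots,x_n)$, so that $\deg\mu_i=\deg\tau_i$. Also let $\mu_0=g^{q_0}$ with $q_0e\ge ta+2W$, and put $\alpha_0=0$ and $\tau_0=0$. We take least common multiples as monomials in $g,x_1,\dots,x_n$. For distinct $i,j\ge1$,
\[
\deg\frac{\lcm(\mu_i,\mu_j)}{\mu_i}=\frac{e|q_i-q_j|+\|\alpha_i-\alpha_j\|_1+\deg\mu_j-\deg\mu_i}{2}\ge\frac{4W-2W}2=W.
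\]
The left side is also at least $W$ when $i\ge1$ and $j=0$, by the choice of $q_0$.

\emph{Step 3: the ideal.}
Let $J=\ff+(\mu_0,\dots,\mu_k)$. Then $S/J$ has finite length, and $J$ is generated by $O(1)$ monomials in $g,x_1,\dots,x_n$. Since $S$ is free over $\kk[g,x_1,\dots,x_n]$, the Taylor complex resolves $S/J$. In particular $\beta(S/J)=O(1)$, and the relations on these generators are generated by the pairwise lcm relations.

We claim that $\psi$ extends to a map $\Psi\colon J\to M$ with $\Psi(\mu_i)=\tau_i$. The relations between generators of $\ff$ are respected by $\psi$. In the relation between $\mu_i$ and $\mu_j$, both terms map to zero by Step~2. In the relation between $\mu_i$ and a generator $v$ of $\ff$, the coefficient of $v$ is divisible by $g^{q_i}$, so it kills $M$. The coefficient of $\mu_i$ has degree at least $ta-|\alpha_i|\ge W$, so it kills $\tau_i$. This proves the claim.

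The map $\Psi$ is homogeneous and surjective. Its kernel is a homogeneous ideal $I$, and there is an exact sequence
\[
0\longrightarrow M\longrightarrow S/I\longrightarrow S/J\longrightarrow0.
\]
Thus $\beta(S/I)\le\beta(M)+\beta(S/J)=O(1)$. Finally $\widetilde{S/I}\cong\widetilde M\cong\cO_Z$, and comparing annihilators shows that $I$ defines $Z$.
\end{proof}

\section{Lower Bounds for Rank and Length}\label{sec:lower}

We finish with two limits on improving Theorem~\ref{thm:main}. The first concerns the constant.

\begin{proposition}\label{prop:exp}
There is a bundle of rank $n$ on $\PP^n$ all of whose virtual resolutions have rank at least $2^n-n$. Hence $(n+2)\,C(n,1)\ge2^n-2n$.
\end{proposition}

\begin{proof}
We have $K_0(\PP^n)=\ZZ[y]/(1-y)^{n+1}$, where $y=[\cO(-1)]$. Setting $y=-1$ defines a homomorphism to $\ZZ/2^{n+1}$. It sends every line bundle to $\pm1$, and it sends the class $(1-y)^n$ of a point to $2^n$. Carry out the construction of Lemma~\ref{lem:peel} for the structure sheaf of a point, using only even twists. The resulting bundle $\cB$ has rank $n$, and its class maps to $n+2^n$. A sum of terms $\pm1$ with this residue has at least $2^n-n$ terms.
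\end{proof}

The second concerns the length. The idea is that a resolution of points in the plane that is both short and thin can follow the points in little more than half of the $2d$ directions in which they move.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A virtual resolution of length at most $n$ is a free resolution of a module $M$ of positive depth. Thus $M\subset\Gamma_*(\cO_Z)$, and $M$ is a module over the coordinate ring $\CC[x,y,z]$ of the plane. Its minimal resolution over $S$ is obtained from the one over $\CC[x,y,z]$ by tensoring with a Koszul complex. So we may assume $S=\CC[x,y,z]$ and $Z\subset\{z\ne0\}$. Let $F$ be the minimal free resolution of $M$, and let $b=\rank F$.

Put $E=\Ext^1_S(M,M)$. Setting $z=1$ gives maps
\[
E_j\longrightarrow\Ext^1_{\mathbb A^2}(\cO_Z,\cO_Z)=\bigoplus_{p\in Z}T_p\mathbb A^2=\CC^{2d}.
\]
Their images $\Lambda_j$ form an increasing sequence of subspaces. We make three claims about them.

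First, $\Lambda_0=\CC^{2d}$. Let $\delta$ be a derivation of the field $\CC$, acting on $S$ through the coefficients. The rule $f\cdot(m,m')=(fm,fm'+\delta(f)m)$ makes $M\oplus M$ a graded extension of $M$ by $M$, and so gives an element of $E_0$. At $p=(\xi,\eta)$, the function $x-\xi$ acts by $(m,m')\mapsto(0,-\delta(\xi)m)$, and similarly for $y-\eta$. The image of the extension in $T_p\mathbb A^2$ is thus $-(\delta\xi,\delta\eta)$. By algebraic independence, $\delta$ can take any values on the $2d$ coordinates.

Second, $\dim\Lambda_{-2}\le d$. For $\alpha,\alpha'\in E_{-2}$, the Yoneda product $z\alpha\alpha'$ is represented by a chain map $F\to F(-3)[2]$. The trace
\[
\Ext^2_{\PP^2}(\cO_Z,\cO_Z(-3))\longrightarrow H^2(\cO(-3))=\CC
\]
is induced by a map of complexes $\mathcal Hom(\widetilde F,\widetilde F(-3))\to\cO(-3)$ whose target lies in degree zero. It therefore kills every class represented by such a chain map. On the other hand, the Yoneda product at $p$ is the exterior product on $T_p\mathbb A^2$, and by Serre duality the trace is nonzero on each summand $\bigwedge^2T_p\mathbb A^2$. So $\Lambda_{-2}$ is isotropic for a nondegenerate alternating form on $\CC^{2d}$.

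Third, $\dim\Lambda_j/\Lambda_{j-1}\le b\sqrt{2bd}$ for every $j$. The element $z$ is a nonzerodivisor on $M$, and $M/zM$ has length $d$. Let $h_i=\dim(M/zM)_i$ and $h=\max_ih_i$. The coefficients of $(1-u)^2\sum_ih_iu^i$ are alternating sums of graded Betti numbers, so their absolute values sum to at most $b$. Hence $|h_i-h_{i-1}|\le b$, which gives $d\ge h^2/(2b)$. Now $\Lambda_j/\Lambda_{j-1}$ is a quotient of $(E/zE)_j$. That space embeds in $\Ext^1_S(M,M/zM)_j$, a subquotient of $\Hom(F_1,M/zM)_j$. Its dimension is therefore at most $bh\le b\sqrt{2bd}$.

Together the three claims give $2d\le d+2b\sqrt{2bd}$, that is, $d\le8b^3$.
\end{proof}

\end{document}
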